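# On Unifying Expansion and Long-Distance Resolution in CEGAR Based QBF Solving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Expansion and clause learning for quantified Boolean formulas (QBF) lead to incomparable proof systems. We show that one refinement rule lets counterexample guided abstraction refinement (CEGAR) capture both. The resulting calculus reasons by plain resolution within each quantifier level and passes only Horn clauses between levels. It polynomially simulates IR-calc, long-distance resolution with universal pivots (LQU⁺), and Tentrup's unified CEGAR calculus with strengthening, and it is exponentially stronger than each of them. It has polynomial refutations of all false formulas of bounded treewidth and bounded alternation. Unlike extended QBF Frege, the previously known common upper bound, it comes with an unconditional exponential lower bound, which holds even when SAT calls are free.

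## 1 Introduction

QBF solvers for verification and synthesis follow three approaches: clause learning, partial expansion [14], and clausal abstraction [15,19]. The last two are CEGAR algorithms. None of the three dominates the others, and proof theory reflects this. The expansion calculus IR-calc and the clause learning calculus LQU⁺ are incomparable [6].

Tentrup [21] modelled clausal abstraction by the calculus ∀Red+Res, which is equivalent to level-ordered Q-resolution. He extended it by an expansion rule and a strengthening rule, but argued that even their combination does not simulate Q-resolution. Böhm and Beyersdorff [8] recently showed that, at bounded alternation and with free SAT calls, the core of the solver CAQE is strictly weaker than Q-resolution. This raises the question whether solving one level at a time is inherently weak.

In this paper, we show that it is not. The weakness lies in the refinements. In clausal abstraction, an inner level reports only that a set of clauses is *contradictory*. We let it report that a set of clauses *implies* another one, and we give the consequence a name that the outer level can reason about. We call the resulting calculus ∀Lift+Res.

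We prove that ∀Lift+Res simulates LQU⁺, IR-calc and all calculi of [21] (Theorems 2–4), for arbitrary prefixes. To our knowledge, the only systems previously known to simulate both LQU⁺ and IR-calc are extended QBF Frege and its extensions [11], for which no superpolynomial lower bound is known. Further, we show that ∀Lift+Res has short refutations at bounded treewidth and alternation (Theorem 5), where all the simulated systems fail, and we prove an exponential lower bound for it (Theorem 6). Lastly, we give a CEGAR loop that can realize every refutation with linearly many SAT calls (Theorem 7).

## 2 Preliminaries

### 2.1 Quantified Boolean Formulas

We consider formulas
$$\Phi=\exists X_0\,\forall U_1\exists X_1\cdots\forall U_d\exists X_d.\ \varphi,$$
where $\varphi$ is a set of non-tautological clauses and blocks may be empty. *Level* $k$ consists of the variables $U_k\cup X_k$, with $U_0=\emptyset$. We write $C|_k$ for the literals of $C$ at level $k$, and $\bot$ for the empty clause. A partial assignment $\beta$ is identified with a set of unit clauses, and $\neg\beta$ is the clause that it falsifies. The formula is false iff the universal player has a strategy that always falsifies $\varphi$.

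### 2.2 Resolution

A *derivation* from a clause set $F$ is a sequence of clauses. Each is a member of $F$, a tautology, a weakening of an earlier clause, or a resolvent $C\cup C'$ of earlier clauses $C\cup\{l\}$ and $C'\cup\{\bar l\}$. We write $F\vdash\Gamma$ if all clauses of $\Gamma$ are derived.

Derivations remain derivations when variables are identified. They also carry side literals: a derivation of $B$ from $F\cup\{A\}$ yields one of $Z\lor B$ from $F\cup\{Z\lor A\}$.

### 2.3 Proof Systems

A proof system *p-simulates* another if refutations in the latter can be translated into it in polynomial time. We recall two systems.

**LQU⁺** [2,6]. Clauses may contain *merged* literals $u^*$ for universal $u$, and each variable occurs at most once in a clause. The axioms are the clauses of $\varphi$. There are two rules.

- *Reduction* deletes a literal, merged or not, on $u\in U_k$ from a clause with no existential literal at levels $\ge k$.
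- *Resolution* has an unmerged pivot, existential or universal, at some level $j$. Any other variable that occurs in both premises must occur as the same unmerged literal, or be universal of level $>j$ and become merged. All remaining literals are copied.

For the variant that also orders variables within a universal block, split that block by empty existential blocks. LQU⁺ contains Q-resolution, QU-resolution and long-distance Q-resolution.

**IR-calc** [6]. Clauses consist of existential literals $l^\sigma$, where $\sigma$ is a partial assignment to the universal variables left of $l$. The axiom for $C\in\varphi$ consists of the existential literals of $C$, each annotated by the assignment that falsifies the universal literals of $C$ to its left. There are two rules.

- *Instantiation* derives $\mathrm{inst}(\tau,E)$ from $E$. It extends every annotation by the values of the partial assignment $\tau$ on those variables left of the literal that are still unassigned.
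- *Resolution* requires equally annotated pivots.

IR-calc p-simulates the expansion calculus ∀Exp+Res [6].

## 3 Proof Calculi

### 3.1 A Proof System for Lifted Lemmas

**Names.** We define sets $N_k$ of propositional variables, called *names*, from the inside out. Let $N_d=\emptyset$. A name in $N_{k-1}$ is a pair $[S,\Gamma]$, where $S\subseteq U_k$ and $\Gamma$ is a finite set of clauses over $U_k\cup X_k\cup N_k$.

Informally, the name says that the universal player can fix the variables in $S$ so that the existential player is obliged to satisfy $\Gamma$. We say that the name *commits* $S$. We abbreviate $[\emptyset,\{D\}]$ by $[D]$.

If $\bot\in\Gamma$, then $[S,\Gamma]$ is not a variable but the constant *false*. Its positive occurrences are deleted, and a clause containing its negation is true and never needed.

**Tails.** The *tails* of $C\in\varphi$ are
$$C^d=C|_d,\qquad C^k=C|_k\lor[C^{k+1}]\quad(k<d).$$
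The names $[C^{k+1}]$ play the role of the selector variables of clausal abstraction.

**Lifting rule.** A proof consists of sets $L_k$ of Horn clauses over $N_k$, called *lemmas*, with $L_d=\emptyset$. For $1\le k\le d$ and $j\ge0$, lemmas of $L_{k-1}$ are obtained by the rule
$$\frac{\Gamma_1\cup\dots\cup\Gamma_j\cup\beta\cup L_k\ \vdash\ \Gamma}{\neg[S_1,\Gamma_1]\lor\dots\lor\neg[S_j,\Gamma_j]\lor[S,\Gamma]}\quad\text{(lift)}$$
Here $\beta$ is a partial assignment to $U_k$, and $S_1,\dots,S_j,\mathrm{dom}(\beta)$ must be *pairwise disjoint* subsets of $S\subseteq U_k$.

We call $[S,\Gamma]$ the *head* of the lemma and the other names its *body*. For $\Gamma=\{\bot\}$ the lemma is *headless*. Disjointness is necessary, because $[\{u\},\{u\}]$ and $[\{u\},\{\bar u\}]$ are both derivable with an empty body.

A **∀Lift+Res refutation** consists of the lemmas, their derivations, and a derivation of $\bot$ from $\{C^0:C\in\varphi\}\cup L_0$. Its size counts all derivations and, once each, the definitions of the names used. For $d=0$ the calculus is propositional resolution. In an *oracle refutation*, derivations are replaced by semantic entailments.

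**Example 1.** The equality formula [4] has the prefix $\exists x_1\dots x_n\forall u_1\dots u_n\exists t_1\dots t_n$ and the clauses
$$x_i\lor u_i\lor\bar t_i,\qquad \bar x_i\lor\bar u_i\lor\bar t_i,\qquad t_1\lor\dots\lor t_n .$$
Its tails at level 0 are $x_i\lor[u_i\lor\bar t_i]$, $\ \bar x_i\lor[\bar u_i\lor\bar t_i]$ and $c=[t_1\lor\dots\lor t_n]$.

Let $e_i=[\{u_i\},\{\bar t_i\}]$. The two values of $u_i$ give the lemmas $\neg[u_i\lor\bar t_i]\lor e_i$ and $\neg[\bar u_i\lor\bar t_i]\lor e_i$. The $e_i$ commit disjoint sets, so $\neg c\lor\neg e_1\lor\dots\lor\neg e_n$ is a lemma as well. At level 0 we derive every $e_i$ by resolving on $x_i$, and then $\bot$.

We first show that the lemmas determine the universal moves.

**Lemma 1.** *Let $G$ be a set of nonempty clauses over $U_k\cup X_k\cup N_k$, and suppose that $\{[D]:D\in G\}\cup L_{k-1}$ is unsatisfiable. Then one can compute in polynomial time an assignment $u$ of $U_k$ such that $G\cup L_k\cup u$ is unsatisfiable.*

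*Proof.* The lemmas are Horn, so forward chaining from the names $[D]$ eventually fires a headless lemma. To each name $[S,\Gamma]$ reached, we attach an assignment $\gamma$ of $S$ with
$$G\cup L_k\cup\gamma\models\Gamma .$$
The initial names get the empty assignment. When a lemma fires, we take the union of $\beta$ and the assignments of its body, and set the rest of $S$ to 0. Disjointness makes this an assignment, and the premise of (lift) gives the entailment. For the headless lemma we obtain $G\cup L_k\cup\gamma\models\bot$. Extend $\gamma$ by zeros. ∎

**Theorem 1.** *∀Lift+Res is sound. Every refutation, and every oracle refutation, yields a polynomial-time winning strategy for the universal player.*

*Proof.* During a play, let $\varphi_k$ be the set of clauses whose literals at levels $<k$ are all false. The universal player chooses the move $u_k$ so that
$$\{C^k:C\in\varphi_k\}\cup L_k\cup u_k\quad\text{is unsatisfiable.}$$
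For $k=0$ the refutation gives this. Suppose it holds for $k$, and let $X_k$ be assigned arbitrarily. If $k=d$, some clause of $\varphi_d$ is now false.

Let $k<d$. If some clause of $\varphi_{k+1}$ has no later literal, the universal player has won. Otherwise every $C^k$ with $C\in\varphi_k$ is either satisfied or reduced to the unit $[C^{k+1}]$ with $C\in\varphi_{k+1}$. These units are inconsistent with $L_k$, and Lemma 1 provides $u_{k+1}$. ∎

Completeness follows from the next theorem, since Q-resolution is complete.

### 3.2 Long-Distance Resolution

Merged literals correspond to committed variables.

**Theorem 2.** *∀Lift+Res p-simulates LQU⁺.*

*Proof.* For an LQU⁺ clause $C$, let $S_k(C)$ be its merged variables in $U_k$, and let $C|_k$ be its unmerged literals at level $k$. Define
$$C^k=C|_k\lor\langle C\rangle_{k+1},\qquad \langle C\rangle_k=[S_k(C),\{C^k\}],$$
with $\langle C\rangle_{d+1}$ false. For matrix clauses these are the tails, and $\bot^0=\bot$. We derive $C^0$ for every clause $C$ of the given refutation, using three observations.

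(a) *Suppose that, at all levels $\ge k$, every literal of $C'$ occurs in $C$ or has its variable merged in $C$. Then $\neg\langle C'\rangle_k\lor\langle C\rangle_k$ is a lemma.*

We use downward induction on $k$. Let $\beta$ falsify the literals of $C'|_k$ whose variables are merged in $C$. Then $S_k(C')$ and $\mathrm{dom}(\beta)$ are disjoint subsets of $S_k(C)$. Resolving $C'^k$ with $\beta$ and with the lemma for $k+1$ gives a subclause of $C^k$, so (lift) applies.

(b) *If $C$ has no existential literal at levels $\ge k$, then $\neg\langle C\rangle_k$ is a lemma.*

Again we use downward induction. Let $\beta$ falsify $C|_k$. Its domain is disjoint from $S_k(C)$. From $C^k$, $\beta$ and the lemma for $k+1$ we derive $\bot$.

(c) *Let $C_i$ range over one or two clauses, and let $m$ be a level such that:*

- *$C_i|_k\subseteq C|_k$ for $k<m$;*
- *the sets $S_k(C_i)$ are disjoint subsets of $S_k(C)$ for $k\le m$;*
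- *$C^m$ is derivable from the $C_i^m$ and $L_m$.*

*Then $C^0$ is derivable from the $C_i^0$ and $L_0$, after adding at most $m$ lemmas.*

Suppose $C^k$ has been derived for some $k$ with $1\le k\le m$. If some $\langle C_i\rangle_k$ is false, then $C^{k-1}$ is a weakening of $C_i^{k-1}$. Otherwise (lift) gives $\bigvee_i\neg\langle C_i\rangle_k\lor\langle C\rangle_k$. Resolving this with the $C_i^{k-1}$ gives a subclause of $C^{k-1}$.

*Reduction.* Let $C$ arise from $C_1$ by deleting a literal on $U_k$. By (b), from $C_1^{k-1}$ we derive $C_1|_{k-1}=C|_{k-1}$, and hence $C^{k-1}$. Apply (c) with $m=k-1$.

*Resolution.* Let $C$ be the resolvent of $C_1,C_2$ on a pivot of level $j$. By (a), we can replace $\langle C_i\rangle_{j+1}$ by $\langle C\rangle_{j+1}$ in $C_i^j$. Resolving on the pivot then gives $C^j$. At levels $\le j$ no new merge occurs and no variable is merged in both premises. Thus (c) applies with $m=j$.

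Each step costs $O(d)$ lemmas with short derivations. ∎

### 3.3 Expansion

Expansion needs no commitments at all. We call a refutation *uncommitted* if every name in it has $S=\emptyset$. Its headless lemmas may still use any $\beta$.

A set $E$ of annotated literals is *$k$-uniform* if all its literals have level $\ge k$ and their annotations have the same restriction to $U_1\cup\dots\cup U_k$. Every IR-calc clause is 0-uniform. For $k$-uniform $E$, let $E_\alpha$ consist of the literals of level $>k$ whose annotation restricts to exactly $\alpha$ on $U_{k+1}$. This set is $(k+1)$-uniform. Define
$$T_k(E)=\bigvee\{l:\ l^\sigma\in E\text{ has level }k\}\ \lor\bigvee_{\alpha:\,E_\alpha\neq\emptyset}\big[\neg\alpha\lor T_{k+1}(E_\alpha)\big].$$

**Lemma 2.** *Let $E,E'$ be $k$-uniform with $\mathrm{inst}(\tau,E)\subseteq E'$. After adding at most $d|E|$ lemmas, $T_k(E')$ is derivable from $T_k(E)$ and $L_k$.*

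*Proof.* We use downward induction on $k$. The level-$k$ literals of $T_k(E)$ occur in $T_k(E')$.

Let $E_\alpha\ne\emptyset$, and let $\alpha'\supseteq\alpha$ be the completion of $\alpha$ by $\tau$ on $U_{k+1}$. Then $\mathrm{inst}(\tau,E_\alpha)\subseteq E'_{\alpha'}$. The induction hypothesis, with side literals $\neg\alpha'$, and (lift) give
$$\neg\big[\neg\alpha\lor T_{k+1}(E_\alpha)\big]\lor\big[\neg\alpha'\lor T_{k+1}(E'_{\alpha'})\big].$$
Resolving $T_k(E)$ with these lemmas gives a subclause of $T_k(E')$. Each level needs at most $|E|$ lemmas. ∎

**Theorem 3.** *Uncommitted ∀Lift+Res p-simulates IR-calc.*

*Proof.* We derive $T_0(E)$ for each clause $E$ of the given refutation. Note that $T_0(\emptyset)=\bot$.

*Axiom.* If $E$ is the axiom for $C$, then $T_0(E)=C'^0$, where $C'$ is $C$ after all possible reductions. The reduction case of Theorem 2 derives it with uncommitted names.

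*Instantiation.* This is Lemma 2.

*Resolution.* Let $E$ be a resolvent on $x^\mu$, where $x$ has level $j$. Lemma 2 with empty $\tau$ gives $T_0(E\cup\{x^\mu\})$ and $T_0(E\cup\{\bar x^\mu\})$.

For $k\le j$, let $G_k$ consist of the literals of $E$ of level $\ge k$ whose annotation has the same restriction to $U_1\cup\dots\cup U_k$ as $\mu$. Put
$$A_k=T_k(G_k\cup\{x^\mu\}),\qquad B_k=T_k(G_k\cup\{\bar x^\mu\}).$$
We derive $T_k(G_k)$ from $A_k$, $B_k$ and $L_k$, for $k=j,\dots,0$. For $k=j$ this is one resolution step on $x$.

For $k<j$, let $\alpha$ be the restriction of $\mu$ to $U_{k+1}$. The clauses $A_k$, $B_k$ and $T_k(G_k)$ differ only in the name belonging to $\alpha$. The derivation for $k+1$, with side literals $\neg\alpha$, gives the lemma
$$\neg[\neg\alpha\lor A_{k+1}]\lor\neg[\neg\alpha\lor B_{k+1}]\lor[\neg\alpha\lor T_{k+1}(G_{k+1})].$$
If $G_{k+1}=\emptyset$, we take $\beta=\alpha$ and obtain this lemma without its head. In both cases, resolving it with $A_k$ and $B_k$ gives $T_k(G_k)$. Since $G_0=E$, the step is complete. ∎

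**Comparison to ∀Red+∀Exp+Res.** In the calculus of [21], a *proof object* is a set $P$ of clause indices attached to a quantifier block. The clause $\mathrm{lit}(P)$ collects the literals that these clauses have in that block. The rules are as follows.

- (init) gives $\{i\}$ at a block after which $C_i$ has no literal.
- (res) takes objects at $X_k$ whose lit-clauses have a resolution refutation, and gives their union at the preceding block.
- (∀red) moves $P$ from $U_k$ to $X_{k-1}$ if $\mathrm{lit}(P)$ is not tautological.
- (∀exp-res) gives $P$ at the block preceding $X_k$ from a ∀Exp+Res refutation of its clauses, restricted to $X_k$ and later blocks.
- (strengthen) replaces an index $i$ in an object at $X_k$ by a fresh literal $a$. It adds objects $\{\bar a,j\}$ for clauses $C_j$ whose literals after $X_k$ all occur in $C_i$. Fresh literals count in $\mathrm{lit}$ and are dropped by (res).

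A refutation derives an object in front of the first block.

**Theorem 4.** *Uncommitted ∀Lift+Res p-simulates ∀Red+∀Exp+Res with strengthening.*

*Proof.* At block $X_k$, put $s_i=[C_i^{k+1}]$, and substitute $\neg s_i$ for a fresh literal introduced in place of $i$. We represent an object $P$ at $X_k$ by the clause consisting of $\neg s_i$ for $i\in P$ and the substituted fresh literals. We show inductively that this clause is true or derivable from $L_k$.

For (init), $s_i$ is false, so the clause is true. For (strengthen), the modified object has the same representation as the premise. The object $\{\bar a,j\}$ is represented by $s_i\lor\neg s_j$, which is a lemma by observation (a) in Theorem 2.

Now let (∀red) be applied to $Q$ at $U_k$, and let $\beta$ falsify $\mathrm{lit}(Q)$. We refute $\{C_i^k:i\in Q\}\cup\beta\cup L_k$, according to the origin of $Q$.

- For (init), $\beta$ falsifies the tail.
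- For (∀exp-res), apply Theorem 3 to the levels $k,\dots,d$.
- For (res), resolve the representation of each premise $P$ with the tails and $\beta$. This gives $\mathrm{lit}(P)$ under the substitution. (If a false name makes the representation true, then $\mathrm{lit}(P)$ is true or follows from a single tail and $\beta$.) Then copy the given refutation.

Now (lift) yields the headless lemma that represents $Q$ at $X_{k-1}$. At $X_0$, the same argument gives the final derivation of $\bot$. ∎

### 3.4 Formulas of Bounded Treewidth

So far every name contained a single clause. With sets of clauses, the calculus can carry out dynamic programming. The *treewidth* of a formula is that of the graph joining variables that share a clause.

**Theorem 5.** *There is a computable function $f$ such that every false $\Phi$ with $d$ universal blocks and treewidth $w$ has a ∀Lift+Res refutation of size $f(d,w)\cdot|\Phi|^2$.*

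*Proof.* Since variables can be identified afterwards, we treat names introduced for different clauses or different tree nodes as distinct, even if their contents coincide. Let
$$\psi_k=\{C|_0\lor\dots\lor C|_{k-1}\lor C^k:\ C\in\varphi\}\cup L_k,$$
and let $\Psi_k$ be $\psi_k$ under the prefix $\exists X_0\cdots\forall U_k\exists X_k\exists N_k$. Thus $\Psi_d=\Phi$. Given a false $\Psi_k$ of treewidth $w_k$, we construct $L_{k-1}$ so that $\Psi_{k-1}$ is false and has treewidth bounded in terms of $w_k$.

*The lemmas.* Take a nice tree decomposition of $\psi_k$ with $O((w_k+1)|\psi_k|)$ nodes and with empty bags at the root and the leaves. Every inner node introduces a variable, forgets a variable, joins two children with the same bag, or is a *clause node*. Each clause has its own clause node, whose bag contains its variables and equals the bag of its only child.

For a node $t$, let $B_t$ be the part of its bag in $U_k\cup X_k\cup N_k$. Let $S_t$ be the set of variables of $U_k$ forgotten in the subtree of $t$. For $R\subseteq\{0,1\}^{B_t}$, put $a(t,R)=[S_t,\Gamma_R]$, where $\Gamma_R$ has one clause excluding each assignment outside $R$. Writing $t',t''$ for the children of $t$, we take the following lemmas for all $R,R'$.

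| Node $t$ | Lemmas |
|---|---|
| leaf | $a(t,\{\emptyset\})$ |
| introduces $v\in U_k\cup X_k\cup N_k$ | $a(t',R)\to a(t,R\times\{0,1\})$ |
| forgets $v\in X_k\cup N_k$ | $a(t',R)\to a(t,\exists v.R)$ |
| forgets $v\in U_k$ | $a(t',R)\to a(t,R[v:=c])$ for $c=0,1$ |
| introduces or forgets an outer variable | $a(t',R)\to a(t,R)$ |
| node of $D\in L_k$ | $a(t',R)\to a(t,R\land D)$ |
| node of $C\in\varphi$ | $a(t',R)\to a(t,R)$ and $a(t',R)\land[C^k]\to a(t,R\land C^k)$ |
| join | $a(t',R)\land a(t'',R')\to a(t,R\cap R')$ |

Each is an instance of (lift). When $v\in U_k$ is forgotten, we use $\beta=\{v=c\}$. At a join, $S_{t'}$ and $S_{t''}$ are disjoint because each variable is forgotten only once. Every required entailment involves at most $w_k+1$ variables, so its derivation has size $2^{O(w_k+1)}$.

*Falsity.* Let $P\subseteq\varphi$ be a set of clauses with nonempty tails $C^k$, and put $F=\{C^k:C\in P\}\cup L_k$. Suppose that $F$ is unsatisfiable under an assignment $u$ of $U_k$. We claim that $\{[C^k]:C\in P\}\cup L_{k-1}$ is unsatisfiable.

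Let $R_t$ be the set of assignments of $B_t$ that extend, with $S_t$ set according to $u$, to a model of those clauses of $F$ whose nodes lie in the subtree of $t$. The table lists exactly the recurrences for $R_t$. By induction, the units $[C^k]$ and $L_{k-1}$ therefore imply $a(t,R_t)$ for every $t$. At the root, $B_t$ and $R_t$ are empty, so $\Gamma_{R_t}=\{\bot\}$ and this name is false. The claim follows.

Suppose the existential player wins $\Psi_{k-1}$. Follow the winning strategy through level $k-1$, and let $P$ be the set of matrix clauses not yet satisfied. The strategy satisfies $L_{k-1}$ and all $[C^k]$ with $C\in P$. By the claim, $F$ is satisfiable under every $u$. So the existential player also wins $\Psi_k$, a contradiction.

*Width.* Keep the same tree. The new bag of $t$ contains the outer variables of its old bag, all names $a(\cdot,\cdot)$ of $t$ and its children, and $[C^k]$ if $t$ is the node of $C$. This is a tree decomposition of $\psi_{k-1}$ of width at most $w_k+2+3\cdot2^{2^{w_k+1}}$. The number of clauses grows by a factor that depends only on $w_k$.

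After $d$ rounds, $\psi_0=\{C^0:C\in\varphi\}\cup L_0$ is unsatisfiable, and its treewidth is bounded in terms of $d$ and $w$. Eliminating its variables along the decomposition gives a resolution refutation. For fixed $d,w$, the whole proof has $O(|\Phi|)$ names and derivation steps. The second factor $|\Phi|$ pays for writing down the sets $S_t$. ∎

**Corollary 1.** *∀Lift+Res is exponentially stronger than each of LQU⁺, IR-calc, and ∀Red+∀Exp+Res with strengthening, already on formulas with three quantifier blocks.*

*Proof.* We use two three-block families of bounded pathwidth from [16]. Both have polynomial refutations by Theorem 5.

The formulas $\mathrm{QUParity}_n$ require LQU⁺ refutations of exponential size [6].

The second family is Example 1 with the long clause split into a chain of short clauses, using new innermost variables. Its only winning universal move is $u=x$. In an uncommitted refutation, the move computed in Lemma 1 depends only on the headless lemma that fires. Such a refutation therefore has at least $2^n$ lemmas. Theorems 3 and 4 transfer this bound to the other two systems; for IR-calc it is known from [3]. ∎

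### 3.5 A Lower Bound

Names have no defining clauses, and each level sees the next only through Horn lemmas. This is enough for a lower bound. We adapt the monotone interpolation argument of [7].

**Theorem 6.** *There are false three-block formulas $\Phi_n$ of polynomial size such that every refutation, even an oracle refutation, has $2^{\Omega(n^{1/4})}$ lemmas.*

*Proof.* Let $r=\lfloor\sqrt n\rfloor$. Let $K(p,q)$ be the CNF stating that $q$ describes an $r$-clique in the $n$-vertex graph $p$. Its clauses are $\bigvee_v q_{iv}$, $\ \bar q_{iv}\lor\bar q_{jv}$ and $\bar q_{iv}\lor\bar q_{jv'}\lor p_{vv'}$, for $i\ne j$ and $v\ne v'$. Define
$$\Phi_n=\exists p,q\ \forall u\ \exists t.\quad K(p,q)\ \land\bigvee_{D\in K(p,u)}t_D\ \land\bigwedge_{D\in K(p,u)}\ \bigwedge_{l\in D}(\bar t_D\lor\bar l).$$
The move $u=q$ shows that $\Phi_n$ is false.

Fix an oracle refutation with $\ell$ lemmas. For a graph $H$, let $A_H$ contain the names of the clauses over $u,t$ alone, and the names $[\bar t_D]$ for those $D$ that mention an edge present in $H$. We claim that $A_H\cup L_0$ is unsatisfiable iff $H$ has an $r$-clique.

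If $H$ has a clique, substitute $H$ for $p$ and the clique for $q$. This reduces the unsatisfiable level-0 formula to $A_H\cup L_0$.

Conversely, suppose $A_H\cup L_0$ is unsatisfiable. Lemma 1 gives a move $u$ under which the clauses named in $A_H$ are unsatisfiable. If $H$ and $u$ falsified some $D\in K(p,u)$, then setting only $t_D$ to true would satisfy these clauses. Hence $u$ describes a clique.

Membership of each name in $A_H$ is a constant or a single edge variable. Forward chaining stabilizes within $\ell$ rounds, so unrolling it gives a monotone circuit of size polynomial in $\ell+n$ for the $r$-clique function. Such circuits have size $2^{\Omega(\sqrt r)}$ by Alon and Boppana [1]. ∎

## 4 Algorithm

A calculus can be stronger than the solver it is meant to describe [5,8]. We show that this does not happen here, when SAT calls are counted as single steps. Algorithm 1 descends to an inner level only in order to refute the current candidate.

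**Algorithm 1.** The sets $L_k$ are global and initially empty. The first call is refute$(0,\{C^0:C\in\varphi\})$.

```
refute(k, F):
  while the SAT solver finds a model M of F ∪ L_k:
    if k = d: fail
    choose names [S_1,Γ_1],…,[S_j,Γ_j] true in M,
           a head [S,Γ] false in M, and an assignment β
           that meet the disjointness condition of (lift)
    for each D ∈ Γ:
      refute(k+1, Γ_1 ∪ … ∪ Γ_j ∪ β ∪ {negated literals of D})
    add ¬[S_1,Γ_1] ∨ … ∨ ¬[S_j,Γ_j] ∨ [S,Γ] to L_k
```

Names that the solver has not seen count as false in $M$. Choosing $\Gamma=\{\bot\}$, a total $\beta$, and true selectors as the body gives the refinement of clausal abstraction.

**Theorem 7.** *The lemmas of a successful run form an oracle refutation. Conversely, let an oracle refutation have $\ell$ lemmas whose heads contain $g$ clauses in total, counting one for each headless lemma. Then some run succeeds with at most $\ell+g+1$ SAT calls.*

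*Proof.* A call returns only when $F\cup L_k$ is unsatisfiable. So the premise of (lift) holds semantically whenever a lemma is added, and the first call establishes the final contradiction.

For the converse, let $L_k^*$ be the given lemma sets. We keep $L_k\subseteq L^*_k$, and we ensure that $F\cup L^*_k$ is unsatisfiable in every call. This holds for the first call, and it rules out failure because $L_d^*=\emptyset$.

A model $M$ of $F\cup L_k$ falsifies some lemma in $L_k^*\setminus L_k$. Choose that lemma, together with its $\beta$. Its premise gives the invariant for the recursive calls. Each lemma is chosen at most once, so there are at most $\ell$ satisfiable SAT calls. Each of the at most $g+1$ invocations ends with one unsatisfiable call. ∎

By Theorems 2 and 3, every LQU⁺ or IR-calc refutation thus corresponds to a run with polynomially many SAT calls. As with other simulations by solvers, this concerns the best choices, which here include the choice of new names. It does not provide a heuristic that finds them.

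## 5 Related Work

IR-calc and its extension IRM-calc unify expansion with Q-resolution and with long-distance Q-resolution, respectively. Neither simulates QU-resolution [6], so neither simulates ∀Lift+Res. Egly [12] simulated IR-calc and QU-resolution in first-order resolution. Chew and Slivovsky [11] proved that extended QBF Frege simulates IRM-calc, LQU⁺ and Merge Resolution. Their proofs use circuits for the local strategies of Suda and Gleiss [20]. The assignments attached to names in Lemma 1 are in the same spirit, but they never appear in our refutations.

Naming parts of clauses is familiar from clause splitting [22], fork extension [18] and the strengthening rule [21]. The rule (lift) resembles the box rule of resolution for modal logic [17], and CEGAR procedures for modal logic exist [13]. We have not found the rule with disjoint commitments, or the resulting simulations, in earlier work.

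Chen [10] showed that QBF is tractable at bounded treewidth and alternation. The dynamic program behind Theorem 5 follows his work and that of Capelli and Mengel [9]. Mengel and Slivovsky [16] obtained short refutations at bounded pathwidth and alternation in an OBDD proof system. Theorem 5 obtains them for treewidth, using only clauses and resolution.

## 6 Conclusion

We have shown that a CEGAR calculus with resolution at each level can simulate both IR-calc and LQU⁺. It suffices to let inner levels report consequences as well as conflicts, and to record which universal variables a consequence commits. The same rule handles bounded treewidth, and it remains restricted enough for an exponential lower bound.

We do not know whether ∀Lift+Res also simulates IRM-calc or Merge Resolution. We have not implemented Algorithm 1, and deciding which consequences deserve a name is the main practical question.

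## References

1. Alon, N., Boppana, R.: The monotone circuit complexity of Boolean functions. Combinatorica 7 (1987)
2. Balabanov, V., Widl, M., Jiang, J.-H.R.: QBF resolution systems and their proof complexities. SAT (2014)
3. Beyersdorff, O., Blinkhorn, J.: Lower bound techniques for QBF expansion. Theory Comput. Syst. 64 (2020)
4. Beyersdorff, O., Blinkhorn, J., Hinde, L.: Size, cost, and capacity: a semantic technique for hard random QBFs. LMCS 15 (2019)
5. Beyersdorff, O., Böhm, B.: Understanding the relative strength of QBF CDCL solvers and QBF resolution. LMCS 19 (2023)
6. Beyersdorff, O., Chew, L., Janota, M.: New resolution-based QBF calculi and their proof complexity. ACM Trans. Comput. Theory 11 (2019)
7. Beyersdorff, O., Chew, L., Mahajan, M., Shukla, A.: Feasible interpolation for QBF resolution calculi. LMCS 13 (2017)
8. Böhm, B., Beyersdorff, O.: Towards understanding the complexity of CAQE: a proof-theoretic analysis of its core procedure. arXiv:2611.19613 (2026)
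9. Capelli, F., Mengel, S.: Tractable QBF by knowledge compilation. STACS (2019)
10. Chen, H.: Quantified constraint satisfaction and bounded treewidth. ECAI (2004)
11. Chew, L., Slivovsky, F.: Towards uniform certification in QBF. LMCS 20 (2024)
12. Egly, U.: On stronger calculi for QBFs. SAT (2016)
13. Goré, R., Kikkert, C.: CEGAR-Tableaux: improved modal satisfiability via modal clause-learning and SAT. TABLEAUX (2021)
14. Janota, M., Klieber, W., Marques-Silva, J., Clarke, E.: Solving QBF with counterexample guided refinement. Artif. Intell. 234 (2016)
15. Janota, M., Marques-Silva, J.: Solving QBF by clause selection. IJCAI (2015)
16. Mengel, S., Slivovsky, F.: Proof complexity of symbolic QBF reasoning. SAT (2021)
17. Mints, G.: Gentzen-type systems and resolution rules, part I: propositional logic. COLOG (1988)
18. Rabe, M.N.: A resolution-style proof system for DQBF. SAT (2017)
19. Rabe, M.N., Tentrup, L.: CAQE: a certifying QBF solver. FMCAD (2015)
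20. Suda, M., Gleiss, B.: Local soundness for QBF calculi. SAT (2018)
21. Tentrup, L.: On expansion and resolution in CEGAR based QBF solving. CAV (2017); arXiv:1803.09559
22. Voronkov, A.: AVATAR: the architecture for first-order theorem provers. CAV (2014)
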